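\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}

\title{A Simple Linear-Time Approximation Scheme\\ for the Densest Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Densest Subgraph Problem (DSG)} asks for a vertex set $S$ of an undirected graph that induces the largest number of edges per vertex. Grigorescu and Taziki recently showed that, on a graph with $n$ vertices and $m$ edges, a $(1-\eps)$-approximate solution can be found in time $O(\frac{n+m}{\eps^3}\log\frac1\eps)$, which is linear for fixed $\eps$. We give a one-page proof of their theorem, with the better running time
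\[
    O\left(\frac{m}{\eps}+\frac{n}{\eps^2}\right).
\]
The algorithm stores copies of the edges in queues at the vertices. It repeatedly takes the oldest copy out of a longest queue and hands it to whichever of its endpoints has received fewer copies so far. At the end, the vertices that received the most copies form a dense set. The analysis is a double count. It needs no flows, no cores, no recursion and no search for the optimal density.
\end{abstract}

\section{Introduction}

The \emph{density} of a nonempty vertex set $S$ in an undirected graph $G=(V,E)$ is $d(S)=|E[S]|/|S|$, where $E[S]$ consists of the edges contained in $S$. The \emph{Densest Subgraph Problem (DSG)} is to maximize this ratio. Maximum flow computations solve it exactly \cite{goldberg1984,gallo1989}, and peeling off vertices of minimum degree gives a $\frac12$-approximation in linear time \cite{charikar2000}.

Several methods reach the ratio $1-\eps$ in near-linear time. Bahmani, Goel, and Munagala \cite{bahmani2014} used multiplicative weights to obtain time $O((n+m)\log n/\eps^2)$. Chekuri, Quanrud, and Torres \cite{chekuri2022} used a limited number of blocking flows to obtain time $O((n+m)\log^2 n/\eps)$. Further schemes, also with logarithmic factors, are due to Nguyen and Ene \cite{nguyenEne2024}. A broader account of the area is given in \cite{lanciano2024}.

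Grigorescu and Taziki \cite{GT26} removed the logarithmic dependence on the graph, achieving time $O(\frac{n+m}{\eps^3}\log\frac1\eps)$. Their algorithm uses blocking flows to locate vertices that can be discarded at a small loss in density. It then passes to a core of the remaining graph and repeats with higher accuracy. An expansion argument inside a densest subgraph controls the loss in each repetition, and an outer search supplies a threshold close to the optimum. We know of no other proof of a linear bound.

\subsection{Our Results}

The number of components in that proof suggests the following question.

\begin{quote}
\textit{Can DSG be approximated to any fixed accuracy in linear time by repeating a single elementary step?}
\end{quote}

We show that it can, and that doing so also improves the dependence on $\eps$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an undirected graph with $n$ vertices and $m$ edges and a number $0<\eps<1$, returns a $(1-\eps)$-approximate solution to DSG in time $O\left(\frac{m}{\eps}+\frac{n}{\eps^2}\right)$.
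\end{theorem}

This bound is $O((n+m)/\eps^2)$, so Theorem~\ref{thm:main} implies the main theorem of \cite[Theorem~1]{GT26} and saves a factor of at least $\frac1\eps\log\frac1\eps$. The proof relies on no outside result. We do not consider the at-least-$k$ variant, which is the subject of the second result of \cite{GT26}.

\subsection{Preliminaries}

\paragraph{Notation} We write $\lambda^*$ for the maximum density in $G$ and $S^*$ for a set that attains it. We assume $m\ge1$, since otherwise every set is optimal. Taking $S=V$ shows that $\lambda^*\ge m/n$. Running times are measured on a RAM with unit-cost operations on integers of magnitude polynomial in $n$, $m$ and $1/\eps$.

\paragraph{Tokens} Given an integer $b\ge 1$, we create $b$ copies of each edge and call them \emph{tokens}. The endpoints of a token are those of its edge. The following is the easy direction of the duality between dense subgraphs and assignments of edges to vertices \cite{charikar2000}.

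\begin{observation}\label{obs:pigeonhole}
If each of the $bm$ tokens is held by one of its endpoints, then some vertex holds at least $b\lambda^*$ tokens.
\end{observation}
\begin{proof}
The $b\lambda^*|S^*|$ tokens of the edges in $E[S^*]$ are all held by vertices of $S^*$.
\end{proof}

\section{Techniques and New Ideas}

\paragraph{Queues and counters.} Every vertex keeps its tokens in a first-in, first-out queue and counts the arrivals it has seen. In each round, a longest queue releases its oldest token, which moves to the endpoint with the smaller count. Serving a \emph{longest} queue guarantees, by Observation~\ref{obs:pigeonhole}, that every vertex ever served keeps about $b\lambda^*$ tokens or more. This is why the algorithm needs no estimate of $\lambda^*$. Releasing the \emph{oldest} token guarantees that the tokens kept by a frequently served vertex arrived late, when the counts of both their endpoints were already high. Together, these facts force many edges among the vertices with high counts.

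\paragraph{Summing over all levels.} A common way to extract a dense set from an assignment is to examine $O(\log n/\eps)$ nested sets and find two consecutive ones of nearly equal size. We instead add up one inequality for each level set of the counters. The total size of these sets is exactly the number of arrivals, which is also the running time up to a constant factor. The only loss in the sum comes from the $bm$ arrivals that fill the queues initially, and $O(bm/\eps)$ rounds make this loss negligible. No logarithm enters.

\paragraph{Relation to earlier work.} Several ingredients are borrowed. Rounding by level sets goes back to Charikar \cite{charikar2000}. Duplicating edges and reading off a dense set from a balanced orientation is the approach of the dynamic algorithms in \cite{sawlani2020,chekuri2024}. Giving an edge to the endpoint with the smaller cumulative count is the update rule of \textsc{KClist++}, by Sun, Danisch, Chan, and Sozio \cite{sun2020}, which applies it in passes over all edges. Evicting an item and reinserting it where a label is smallest is the principle of auction algorithms \cite{bertsekas1988}, and is closely related to push--relabel \cite{goldbergTarjan1988}. In that family, the closest algorithm to ours is local search allocation for cuckoo hashing \cite{khosla2016}. Khosla and Anand bound its running time by the sum of the labels, and show that this sum is linear on random instances. Our contribution is the schedule (oldest token of a longest queue) and the double count showing that a linear number of steps suffices on every graph.

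\section{An $O\left(\frac{m}{\eps}+\frac{n}{\eps^2}\right)$ Time $(1-\eps)$-Approximation Algorithm for DSG}

We first analyze the procedure for an arbitrary number $b$ of tokens per edge and an arbitrary number $T$ of rounds. We then choose these two parameters.

\subsection{The Queue Framework}

\begin{lemma}[Main Lemma]\label{lem:main}
For all integers $b,T\ge1$, Algorithm~\ref{alg:queue} runs in time $O(n+bm+T)$ and returns a set of density at least
\[
    \left(\lambda^*-\frac1b\right)\frac{T}{T+bm}.
\]
\end{lemma}

\paragraph{Description of the Algorithm} Each vertex $v$ has a first-in, first-out queue $Q_v$ and an arrival counter $a(v)$. To \textbf{place} a token, choose an endpoint $w$ with the smaller counter, append the token to $Q_w$, and increase $a(w)$ by one. Counters never decrease. A token may be placed in the queue it has just left, and this counts as a new arrival. All ties are broken arbitrarily.

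\begin{algorithm}[ht]
\caption{Finding a dense subgraph with queues.}
\label{alg:queue}
\begin{algorithmic}[1]
\State \textbf{Input:} $G=(V,E)$ and integers $b,T\ge1$
\State Start with $Q_v$ empty and $a(v)=0$ for all $v\in V$
\State Create $b$ tokens for each edge and place them one at a time, in any order
\For{$T$ rounds}
    \State Remove the oldest token from a longest queue, and place it
\EndFor
\State \Return the densest nonempty set among $S_j=\{v\in V: a(v)\ge j\}$, $j=1,2,\dots$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
From now on, $a(v)$ and $Q_v$ refer to the end of the algorithm. Let $p(v)$ be the number of rounds in which a token was removed from the queue of $v$, and let $P_j=\{v: p(v)\ge j\}$. There are $T+bm$ placements and $T$ removals in total, so
\begin{equation}\label{eq:totals}
    \sum_{j\ge1}|S_j|=\sum_{v\in V}a(v)=T+bm
    \qquad\text{and}\qquad
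    \sum_{j\ge1}|P_j|=\sum_{v\in V}p(v)=T.
\end{equation}
Fix $j\ge1$ and $v\in P_j$.

\begin{claim}\label{clm:long}
$Q_v$ contains at least $b\lambda^*-1$ tokens.
\end{claim}
\begin{proof}
Consider the last round in which a token was removed from the queue of $v$. At the start of that round every token was held by one of its endpoints, and the queue of $v$ was a longest one. By Observation~\ref{obs:pigeonhole}, it had at least $b\lambda^*$ tokens. It lost one token in that round and none afterwards.
\end{proof}

\begin{claim}\label{clm:inside}
Every token in $Q_v$ has both endpoints in $S_j$.
\end{claim}
\begin{proof}
Tokens leave in order of arrival, so the first $j$ arrivals at $v$ have been removed. Hence, just before a token now in $Q_v$ was last placed, the counter of $v$ was already at least $j$. The token went to an endpoint with the smaller counter, so the counter of its other endpoint was also at least $j$. Neither counter has decreased since.
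\end{proof}

The queues are disjoint and each edge has $b$ tokens. Applying the two claims to every $v\in P_j$ therefore gives
\begin{equation}\label{eq:level}
    b\,|E[S_j]|\ \ge\ (b\lambda^*-1)\,|P_j| \qquad\text{for all } j\ge1.
\end{equation}
Let $\rho$ be the density of the returned set, which exists because $S_1\ne\emptyset$. Then $|E[S_j]|\le\rho|S_j|$ for all $j\ge1$, and
\begin{align*}
    \rho\,(T+bm)=\rho\sum_{j\ge1}|S_j|
    &\ge\sum_{j\ge1}|E[S_j]| && \rhd\ \text{\eqref{eq:totals} and the choice of $\rho$}\\
    &\ge\left(\lambda^*-\frac1b\right)\sum_{j\ge1}|P_j|=\left(\lambda^*-\frac1b\right)T && \rhd\ \text{\eqref{eq:level} and \eqref{eq:totals}.}
\end{align*}
This is the required bound on the density.

\paragraph{Runtime of the Procedure.} As in \cite{matula1983}, keep the vertices in doubly linked lists indexed by queue length $0,\dots,bm$, together with the index of the highest nonempty list. A placement or removal moves one vertex to an adjacent list and changes that index by at most one. Each placement and each round thus takes constant time.

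For the last line, note that every counter is at most $T+bm$. For each $j\le T+bm$, tabulate the number of vertices $v$ with $a(v)=j$ and the number of edges $uv$ with $\min\{a(u),a(v)\}=j$. The suffix sums of these two tables are the numbers $|S_j|$ and $|E[S_j]|$. One scan finds the best $j$, and one more lists $S_j$. The total time is $O(n+bm+T)$.
\end{proof}

\subsection{Choosing the Parameters: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:queue} with
\[
    r=\lceil 2/\eps\rceil,\qquad b=\lceil rn/m\rceil,\qquad T=rbm.
\]
Since $\lambda^*\ge m/n$, we have $1/b\le\lambda^*/r$. By Lemma~\ref{lem:main}, the output has density at least
\[
    \left(1-\frac1r\right)\lambda^*\cdot\frac{r}{r+1}
    =\left(1-\frac{2}{r+1}\right)\lambda^*
    \ge(1-\eps)\lambda^*.
\]
Since $bm\le m+rn$, the running time is $O(n+(r+1)(m+rn))=O\left(\frac m\eps+\frac n{\eps^2}\right)$.
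\end{proof}

\begin{remark}
The same proof applies to hypergraphs whose edges have at most $s$ vertices, where $E[S]$ is the set of hyperedges contained in $S$. A token is placed at a vertex of its hyperedge with the smallest counter, which takes time $O(s)$, and the minimum in the last step is taken over the whole hyperedge. This gives a $(1-\eps)$-approximation in time $O\left(s\left(\frac m\eps+\frac n{\eps^2}\right)\right)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bahmani2014}
Bahman Bahmani, Ashish Goel, and Kamesh Munagala.
\newblock Efficient primal-dual graph algorithms for MapReduce.
\newblock In {\em Algorithms and Models for the Web Graph (WAW)}, pages 59--78, 2014.

\bibitem{bertsekas1988}
Dimitri~P. Bertsekas.
\newblock The auction algorithm: A distributed relaxation method for the assignment problem.
\newblock {\em Annals of Operations Research}, 14:105--123, 1988.

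\bibitem{charikar2000}
Moses Charikar.
\newblock Greedy approximation algorithms for finding dense components in a graph.
\newblock In {\em APPROX}, pages 84--95, 2000.

\bibitem{chekuri2024}
Chandra Chekuri, Aleksander~Bj{\o}rn Christiansen, Jacob Holm, Ivor van~der Hoog, Kent Quanrud, Eva Rotenberg, and Chris Schwiegelshohn.
\newblock Adaptive out-orientations with applications.
\newblock In {\em SODA}, 2024. arXiv:2310.18146.

\bibitem{chekuri2022}
Chandra Chekuri, Kent Quanrud, and Manuel~R. Torres.
\newblock Densest subgraph: Supermodularity, iterative peeling, and flow.
\newblock In {\em SODA}, pages 1531--1555, 2022.

\bibitem{gallo1989}
Giorgio Gallo, Michael~D. Grigoriadis, and Robert~E. Tarjan.
\newblock A fast parametric maximum flow algorithm and applications.
\newblock {\em SIAM Journal on Computing}, 18(1):30--55, 1989.

\bibitem{goldberg1984}
Andrew~V. Goldberg.
\newblock Finding a maximum density subgraph.
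\newblock Technical Report UCB/CSD-84-171, University of California, Berkeley, 1984.

\bibitem{goldbergTarjan1988}
Andrew~V. Goldberg and Robert~E. Tarjan.
\newblock A new approach to the maximum-flow problem.
\newblock {\em Journal of the ACM}, 35(4):921--940, 1988.

\bibitem{GT26}
Elena Grigorescu and Mehrshad Taziki.
\newblock A linear-time approximation scheme for the densest subgraph problem.
\newblock arXiv:2608.11094, 2026.

\bibitem{khosla2016}
Megha Khosla and Avishek Anand.
\newblock A faster algorithm for cuckoo insertion and bipartite matching in large graphs.
\newblock arXiv:1611.07786, 2016. Extended abstract by M.~Khosla in {\em ESA}, 2013.

\bibitem{lanciano2024}
Tommaso Lanciano, Atsushi Miyauchi, Adriano Fazzone, and Francesco Bonchi.
\newblock A survey on the densest subgraph problem and its variants.
\newblock {\em ACM Computing Surveys}, 56(8):1--40, 2024.

\bibitem{matula1983}
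David~W. Matula and Leland~L. Beck.
\newblock Smallest-last ordering and clustering and graph coloring algorithms.
\newblock {\em Journal of the ACM}, 30(3):417--427, 1983.

\bibitem{nguyenEne2024}
Ta~Duy Nguyen and Alina Ene.
\newblock Multiplicative weights update, area convexity and random coordinate descent for densest subgraph problems.
\newblock In {\em ICML}, pages 37683--37706, 2024.

\bibitem{sawlani2020}
Saurabh Sawlani and Junxing Wang.
\newblock Near-optimal fully dynamic densest subgraph.
\newblock In {\em STOC}, 2020.

\bibitem{sun2020}
Bintao Sun, Maximilien Danisch, T.-H.~Hubert Chan, and Mauro Sozio.
\newblock KClist++: A simple algorithm for finding $k$-clique densest subgraphs in large graphs.
\newblock {\em Proceedings of the VLDB Endowment}, 13(10):1628--1640, 2020.

\end{thebibliography}

\end{document}
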